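\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\sfL}{\mathsf L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp capacity bounds for polarization tensors of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper determines how weak the influence of an absorbing inclusion on
  boundary measurements can be. We consider $(-\Delta+q)v=0$ in the unit ball
  of $\Rm^d$, $d\geq2$, with any bounded potential $q\geq0$ and any compact
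  Dirichlet obstacle. For every $\ell\geq1$, the trace of the
  Dirichlet-to-Neumann map on the spherical harmonics of degree $\ell$ is at
  least that of the concentric spherical hole that absorbs the same total flux.
  Equality for one $\ell$ characterizes that hole. The hole is therefore the
  least visible inclusion of given flux in every Schatten norm. For $d\geq3$,
  we prove the corresponding result for the coefficients of small volume
  expansions: at fixed capacity, the ball minimizes the trace of the
  generalized polarization tensor of every order, among absorbing inclusions
  and among connected perfect conductors. The proofs rest on a single
  divergence identity and require no regularity of the obstacle.
\end{abstract}

\paragraph{keywords:} Generalized polarization tensors, capacity,
Dirichlet-to-Neumann map, isoperimetric inequalities, inverse problems.

\paragraph{AMS:} 35R30, 31B15, 35J10, 49Q10.

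\section{Introduction}
\label{sec:intro}

An inclusion of small diameter $\eps$ affects boundary measurements through a
series in powers of $\eps$. The coefficients of the series are the generalized
polarization tensors of the inclusion; see \cite{AK,CV}. Only the terms that
exceed the noise level can be used in a reconstruction. Lower bounds on these
tensors thus describe the signal that an inclusion cannot avoid sending.

Bal and Pinaud \cite{BP} derived such expansions for arbitrary bounded profiles
inside the inclusion. They treated the diffusion equation, as well as the
Helmholtz equation with potentials of size up to $\eps^{-2}$. They showed that
a diffusion profile of variable sign can cancel the leading tensor, and they
suggested using the expansions to design inclusions of minimal influence.
Cancellation of higher order tensors was later used to improve approximate
cloaks \cite{AKLL}. We study the minimization problem for absorbing inclusions.
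Their leading coefficient is a capacity, or scattering length. We ask how small
each of the subsequent tensors can be once this coefficient is given.

The classical sharp bounds concern the tensor of first order and are expressed
in terms of volume. They are the bounds of Hashin--Shtrikman type in
\cite{Lipton,CV}, whose case of equality was settled by Kang and Milton
\cite{KM}. Volume is a poor measure of a strong inclusion, however: a flat disc
has no volume and is easily detected. Schiffer and Szeg\H{o} \cite{SS}
conjectured that the sphere has the least mean polarizability among the
conductors of given capacity in $\Rm^3$. In the plane, the analogous question
is related to Suita's inequality between the Bergman kernel and logarithmic
capacity. That inequality was proved by B{\l}ocki \cite{Blocki}, its case of
equality by Guan and Zhou \cite{GZ}, and a version of higher order by
B{\l}ocki and Zwonek \cite{BZ}. These proofs use complex analysis.

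We obtain the sharp lower bound on the trace at every order. The first result
is not asymptotic. In a ball of any dimension, it bounds the trace of each
diagonal block of the Dirichlet-to-Neumann map by an explicit function of the
total flux. This yields the exact joint range of the two quantities, and sharp
bounds on the eigenvalue sums of the perturbation of the measurements. The
second result is the analogue in $\Rm^d$, $d\geq3$, and concerns the tensors
themselves. For a conductor and at first order, it reduces to the inequality of
Schiffer and Szeg\H{o}. We claim no priority for that special case. The
contribution of the paper is the bound at all orders, for general nonnegative
potentials and obstacles, together with its non-asymptotic form and the cases
of equality.

The proof collects all solutions of a given degree into one vector-valued
function. We add a divergence to its energy density and obtain a sum of
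squares. Three known ideas enter. Adding a null Lagrangian is the principle of
the translation method for composites \cite{Milton}. The null Lagrangian used
here comes from the decomposition of gradients of Stein and Weiss \cite{SW};
see also \cite{CGH}. Finally, we multiply it by a function of a potential.
Weights of this kind, selected by differential equations, appear in
\cite{Blocki,GZ}. Related uses of the equilibrium potential can be found in
\cite{AM}, and in the recent inequality of Mortazavi \cite{Mortazavi} for
second moments of equilibrium measures. The point of the present work is that
explicit weights exist for every degree and dimension, and that they also give
the potential term the right sign.

Section \ref{sec:helm} presents the results for the Helmholtz equation. The
bound on boundary measurements is theorem \ref{th:ball} and the bound on
polarization tensors is theorem \ref{th:space}. Section \ref{sec:diff} draws
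the consequences for the diffusion equation. The divergence identity and the
proofs of the two theorems are given in section \ref{sec:proofs}, which ends
with an appendix containing three auxiliary lemmas.

\section{Absorbing inclusions in the Helmholtz equation}
\label{sec:helm}

An \emph{absorbing inclusion} is a pair $(K,q)$. Here $K\subset\Rm^d$ is a
compact set, possibly empty, on which solutions vanish, and $q\geq0$ is a
bounded measurable function with compact support. We always assume that
$\Rm^d\setminus K$ is connected. This is no restriction, since in the
minimization problems below the solution may be set to zero in the cavities of
$K$. We say that $(K,q)$ is \emph{equivalent to a closed ball} if $K$ is the
union of that ball and a set of capacity zero, and $q=0$ a.e.\ outside $K$.

Let $\omega$ be the area of the unit sphere. Let $\calH_\ell$ be the space of
real homogeneous harmonic polynomials of degree $\ell$, with the inner product
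$\omega^{-1}\int_{|x|=1}hh'\,d\sigma$. We denote by $m=m_\ell$ its dimension and
by $h_1,\dots,h_m$ an orthonormal basis. Throughout, $r=|x|$ and
\begin{equation}\label{eq:indices}
  \delta=d-2,\qquad n=\ell+\delta,\qquad N=\ell+n=2\ell+d-2 .
\end{equation}

\subsection{Bounds on the boundary measurements}
\label{sec:ball}

Let $\Omega$ be the open unit ball of $\Rm^d$, $d\geq2$, and let $K\subset\Omega$.
The Dirichlet-to-Neumann map $\Lambda$ of the inclusion is defined on smooth
$f$ by the quadratic form
\begin{equation}\label{eq:DN}
  \la\Lambda f,f\ra=\inf\Big\{\int_\Omega\big(|\nabla v|^2+qv^2\big)dx:\
  v\in C^\infty(\overline\Omega),\ v|_{\partial\Omega}=f,\
  v=0\text{ near }K\Big\}.
\end{equation}
Its normalized trace on the spherical harmonics of degree $\ell\geq0$ is
\[
  \lambda_\ell=\frac1{m\omega}\sum_{a=1}^m\la\Lambda h_a,h_a\ra .
\]
Thus $\omega\lambda_0$ is the flux absorbed when $f=1$. Without inclusion, the
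map is denoted by $\Lambda_\emptyset$ and $\lambda_\ell=\ell$. For the hole
$K=\{|x|\leq\rho\}$ with $q=0$, separation of variables gives
\begin{equation}\label{eq:annulus}
  \lambda_\ell^*(\rho)=\ell+\frac{N\rho^N}{1-\rho^N},
\end{equation}
except that $\lambda_0^*(\rho)=1/\log(1/\rho)$ when $d=2$. The function
$\lambda_0^*$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. Our first
result is the following.

\begin{theorem}\label{th:ball}
  Let $d\geq2$ and let $(K,q)$ be an absorbing inclusion with $K\subset\Omega$
  and $\lambda_0>0$. Define $\rho$ by $\lambda_0=\lambda_0^*(\rho)$. Then
  \begin{equation}\label{eq:main1}
    \lambda_\ell\ \geq\ \lambda_\ell^*(\rho)\qquad\text{for every }\ell\geq1 .
  \end{equation}
  Equality holds for some $\ell\geq1$ if and only if the inclusion is
  equivalent in $\Omega$ to the ball $\{|x|\leq\rho\}$.
\end{theorem}

The proof is postponed to section \ref{sec:proofs}. Since \eqref{eq:main1}
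holds at all orders with the same extremal inclusion, it controls the whole
spectrum of $\Lambda-\Lambda_\emptyset$. This operator is nonnegative and
compact on $L^2(\partial\Omega)$. Indeed, let $h$ be the harmonic extension of
$f$ and let $\chi\in C_c^\infty(\Omega)$ equal one near $K$. Testing
\eqref{eq:DN} with $(1-\chi)h$ gives
$0\leq\la(\Lambda-\Lambda_\emptyset)f,f\ra\leq C\|h\|^2_{L^2(\Omega)}$.

\begin{corollary}\label{cor:spectrum}
  Let $s_1\geq s_2\geq\dots$ be the eigenvalues of $\Lambda-\Lambda_\emptyset$.
  Let $s_1^*\geq s_2^*\geq\dots$ be those for the concentric hole with the same
  $\lambda_0$. Then
  \[
    s_1+\dots+s_k\geq s_1^*+\dots+s_k^*\qquad\text{for every }k\geq1 .
  \]
  In particular, the hole minimizes every Schatten norm of
  $\Lambda-\Lambda_\emptyset$ at fixed flux.
\end{corollary}

\begin{proof}
  The $s_j^*$ are the numbers $\lambda_\ell^*-\ell$, each repeated $m_\ell$
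  times. Suppose that the first $k$ of them contain $k_\ell$ terms of degree
  $\ell$. In each $\calH_\ell$, select the $k_\ell$ basis vectors with the
  largest diagonal entries of $\Lambda-\Lambda_\emptyset$. After normalization
  in $L^2(\partial\Omega)$, these entries have a sum of at least
  $k_\ell(\lambda_\ell-\ell)\geq k_\ell(\lambda_\ell^*-\ell)$. We conclude with
  Ky Fan's maximum principle and dominance theorem.
\end{proof}

The theorem also provides the missing half of the joint range of $\lambda_0$
and $\lambda_\ell$.

\begin{proposition}\label{prop:range}
  Fix $\ell\geq1$ and $\rho\in(0,1)$. The values taken by $\lambda_\ell$ on the
  absorbing inclusions with $\lambda_0=\lambda_0^*(\rho)$ form the interval
  $[\lambda_\ell^*(\rho),\,\ell+\lambda_0)$.
\end{proposition}

\begin{proof}
  Let $v_0$ be the solution with boundary value $1$. We test \eqref{eq:DN} with
  $h_av_0$, integrate by parts and use $\sum_a h_a^2=mr^{2\ell}$. This gives
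  \[
    \lambda_\ell-\ell\leq\frac1\omega\int_\Omega r^{2\ell}
    \big(|\nabla v_0|^2+qv_0^2\big)dx<\lambda_0 .
  \]
  With theorem \ref{th:ball}, all values lie in the stated interval, and its
  left end is attained.

  Now take $K=\emptyset$ and $q=t\,\mathbf 1_{\{r_1<r<r_2\}}$, where
  $0<r_1<r_2\leq1$ and $r_2>\rho$. As $t$ runs over $(0,\infty)$, $\lambda_0$
  increases strictly from $0$ to $\lambda_0^*(r_2)$, where
  $\lambda_0^*(1)=\infty$. So exactly one $t$ gives the prescribed flux, and it
  depends continuously on $(r_1,r_2)$. On the one hand,
  $\lambda_\ell\leq\lambda_\ell^*(r_2)$. On the other hand, the solutions have
  the form $h_a\varphi(r)$ with $\varphi(1)=1$ and $\varphi$ constant for
  $r<r_1$. Hence
  \[
    \lambda_\ell-\ell=\frac1\omega\int_\Omega r^{2\ell}
    \big(|\nabla\varphi|^2+q\varphi^2\big)dx\geq r_1^{2\ell}\lambda_0 .
  \]
  Both ends of the interval are therefore approached. The set of parameters is
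  connected, so all intermediate values are attained.
\end{proof}

\subsection{Bounds on the polarization tensors}
\label{sec:space}

Let now $d\geq3$. For a harmonic polynomial $h$, we set
\begin{equation}\label{eq:E}
  \calE(h)=\inf\Big\{\int_{\Rm^d}\big(|\nabla w|^2+q(h-w)^2\big)dx:\
  w\in C_c^\infty(\Rm^d),\ w=h\text{ near }K\Big\}.
\end{equation}
The entries of this quadratic form are the generalized polarization tensors of
$(K,q)$. When $K=\emptyset$, the minimizer solves $-\Delta w=q(h-w)$ and
$\calE(h)=\int q(h-w)h\,dx$. So $\calE$ is the restriction to harmonic
polynomials of the tensor $Q+Q^0$ in the expansion of \cite[section 3.1]{BP}
for the potential $\eps^{-2}q((x-x_0)/\eps)$.

The number $\calE(1)$ is the capacity of the inclusion. We define its capacity
radius $R$, also called the scattering length, and the normalized traces
$T_\ell$ by
\begin{equation}\label{eq:T}
  \calE(1)=\delta\omega R^{\delta},\qquad
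  T_\ell=\frac1{m\omega}\sum_{a=1}^m\ \min_{c\in\Rm}\calE(h_a+c),
  \quad\ell\geq1 .
\end{equation}
Taking $c=0$ shows that $T_\ell$ is at most the normalized trace of $\calE$ on
$\calH_\ell$. The minimum over $c$ thus makes the next result stronger. It is
needed in section \ref{sec:diff}.

\begin{theorem}\label{th:space}
  Let $d\geq3$ and let $(K,q)$ be an absorbing inclusion with $R>0$. Then
  \begin{equation}\label{eq:main2}
    T_\ell\ \geq\ (2\ell+d-2)\,R^{2\ell+d-2}\qquad\text{for every }\ell\geq1 .
  \end{equation}
  For $\ell=1$, equality holds if and only if the inclusion is equivalent to a
  ball. For $\ell\geq2$, it holds if and only if the inclusion is equivalent to
  a ball centered at the origin.
\end{theorem}

The proof is also given in section \ref{sec:proofs}.

\begin{remark}
  Define the radii $R_\ell$ by $T_\ell=NR_\ell^N$. The theorem states that
  $R_\ell\geq R$ for all $\ell$. An absorbing inclusion is thus visible at
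  every order, and each order gives a sharp upper bound on its capacity. We do
  not know whether $R_\ell$ is nondecreasing in $\ell$.
\end{remark}

\begin{remark}
  Neither the trace nor the sign of $q$ can be dispensed with. A disc in the
  hyperplane $x_d=0$ has positive capacity and satisfies $\calE(x_d)=0$. Next,
  take $K=\emptyset$ and a small multiple of a bounded, compactly supported $q$
  with $\int q\,dx>0$ and $\int qr^{2\ell}dx<0$. Then $\calE(1)>0$, while the
  choice $w=0$ shows that $T_\ell<0$.
\end{remark}

\section{Conducting inclusions in the diffusion problem}
\label{sec:diff}

Let $d\geq3$. Consider the diffusion coefficient $1+D_1((x-x_0)/\eps)$, where
$D_1\geq0$ is bounded and vanishes outside a bounded connected Lipschitz domain
$B$. On harmonic polynomials, the tensor $M$ of \cite[section 2]{BP} is the
quadratic form
\begin{equation}\label{eq:M}
  M(h)=\inf_{w\in C_c^\infty(\Rm^d)}\int_{\Rm^d}
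  \big(|\nabla w|^2+D_1|\nabla(h-w)|^2\big)dx .
\end{equation}
The minimizer is the opposite of the corrector used there. The bounds of the
preceding section carry over to $M$ by means of a Poincar\'e inequality.

\begin{proposition}\label{prop:diff}
  Let $q\geq0$ be bounded, zero outside $B$ and not zero a.e. Assume that
  \begin{equation}\label{eq:poincare}
    \min_{c\in\Rm}\int_Bq(v+c)^2dx\leq\int_BD_1|\nabla v|^2dx
    \qquad\text{for all }v\in C^\infty(\overline B).
  \end{equation}
  Let $R$ be the capacity radius of $(\emptyset,q)$. Then
  $\frac1{m\omega}\sum_aM(h_a)\geq NR^N$ for every $\ell\geq1$.
\end{proposition}

\begin{proof}
  Applying \eqref{eq:poincare} to $v=h-w$ in \eqref{eq:M} gives
  $M(h)\geq\min_c\calE(h+c)$. We then use theorem \ref{th:space}.
\end{proof}

For instance, if $D_1\geq\kappa>0$ in $B$, we may take
$q=\kappa\mu_1\mathbf 1_B$, where $\mu_1$ is the first positive Neumann
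eigenvalue of $B$.

The case $D_1=+\infty$ in $B$ is that of a perfect conductor. Its tensor
$M^\infty(h)$ is the least Dirichlet integral of a decaying function $w$ such
that $h-w$ is constant in $B$. In other words,
$M^\infty(h)=\min_c\calE(h+c)$ for the inclusion $(K,0)$, where $K$ is
$\overline B$ with its cavities filled. Theorem \ref{th:space} then reads as
follows.

\begin{corollary}\label{cor:conductor}
  Let $R$ be the capacity radius of $\overline B$. For every $\ell\geq1$,
  \[
    \frac1m\sum_{a=1}^mM^\infty(h_a)\geq(2\ell+d-2)\,\omega R^{2\ell+d-2}.
  \]
  Equality holds if and only if $K$ is a ball, centered at the origin when
  $\ell\geq2$.
\end{corollary}

For $d=3$ and $\ell=1$, this is $\frac13\sum_iM^\infty(x_i)\geq4\pi R^3$, the
inequality of \cite{SS}. Since balls minimize capacity at fixed volume
\cite{PS}, the corollary also implies that they minimize each of these traces at
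fixed volume.

\section{Proofs of the main results}
\label{sec:proofs}

We fix $\ell\geq1$ and write $\calH=\calH_\ell$.

\subsection{A divergence identity}
\label{sec:identity}

We work with functions that take their values in the Euclidean space $\calH$.
The basic example is
\[
  H(x)=\frac1{\sqrt m}\sum_{a=1}^mh_a(x)\,h_a .
\]
It is harmonic and homogeneous of degree $\ell$. By the addition theorem,
$|H|^2=r^{2\ell}$, and therefore
$|\nabla H|^2=\frac12\Delta|H|^2=\ell Nr^{2\ell-2}$.

We regard the elements of $\calH$ as polynomials in a variable $y$. The
rotation generators $L_{ij}=y_i\partial_{y_j}-y_j\partial_{y_i}$ are
skew-symmetric operators on $\calH$, and $L_{ij}=-L_{ji}$. Hence
\[
  (\sfL Z)_i=\sum_jL_{ij}Z_j,\qquad Z=(Z_1,\dots,Z_d)\in\calH^d,
\]
defines a symmetric operator on $\calH^d$. By lemma \ref{lem:algebra} of the
appendix,
\begin{equation}\label{eq:spec}
  -\ell\leq\sfL\leq n,\qquad\sfL\nabla H=n\nabla H .
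\end{equation}
The two quadratic forms
\[
  Q_+(Z)=\frac1N\la Z,(n-\sfL)Z\ra,\qquad Q_-(Z)=\frac1N\la Z,(\ell+\sfL)Z\ra
\]
are thus nonnegative, and their sum is $|Z|^2$. For
$Z=\xi\otimes V=(\xi_1V,\dots,\xi_dV)$, we have $\la Z,\sfL Z\ra=0$, so that
\begin{equation}\label{eq:rankone}
  Q_+(\xi\otimes V)=\frac nN|\xi|^2|V|^2,\qquad
  Q_-(\xi\otimes V)=\frac\ell N|\xi|^2|V|^2 .
\end{equation}

To a smooth $\calH$-valued function $V$, we associate the vector field
\[
  J_i=J_i[V]=\sum_j\la V,L_{ij}\partial_jV\ra .
\]
Since $L_{ij}=-L_{ji}$, it satisfies
\begin{equation}\label{eq:J}
  \nabla\cdot J=\la\nabla V,\sfL\nabla V\ra,\qquad
  \xi\cdot J=\la\xi\otimes V,\sfL\nabla V\ra .
\end{equation}
Moreover,
$x\cdot J=\frac12\sum_{i,j}\la V,L_{ij}(x_i\partial_j-x_j\partial_i)V\ra$. On a
sphere centered at the origin, $x\cdot J$ therefore depends only on the
restriction of $V$ to that sphere. If this restriction is $H+c$ with
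$c\in\calH$ constant, then \eqref{eq:spec} gives
\begin{equation}\label{eq:Jsphere}
  x\cdot J=n\la V,x\cdot\nabla H\ra=n\ell\la V,H\ra .
\end{equation}

We next introduce the weights. They are functions of a variable $u>0$ such that
$\delta u<1$. Let
\[
  \tau(u)=(1-\delta u)^{N/\delta}\quad(d\geq3),\qquad
  \tau(u)=e^{-Nu}\quad(d=2),
\]
so that $0<\tau<1$. With primes denoting derivatives in $u$, we set
\begin{equation}\label{eq:weights}
  \begin{gathered}
  g=\frac1{1-\tau},\qquad a_+=\frac Nn\,(1-\tau-Nu\tau),\qquad
  a_-=\frac N\ell\,\frac{Nu-1+\tau}{\tau},\\
  \alpha_+=a_+g^2,\qquad\alpha_-=a_-(g-1)^2,\qquad b=Nug' .
  \end{gathered}
\end{equation}
Lemma \ref{lem:weights} shows that $a_\pm>0$, that $1+ub>0$, and that
\begin{equation}\label{eq:ode}
  n\alpha_++\ell\alpha_-=N,\qquad a_+'g^2=a_-'(g-1)^2=-2b,\qquad
  g'^2(na_++\ell a_-)=Nb' .
\end{equation}
The choice of $g$ comes from the ball of radius $R$. There the relevant $u$
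gives $\tau=(R/r)^N$ and the solution is $V=(1-\tau)H$. So $gV$ and $(g-1)V$
are, up to sign, its growing and decaying parts.

\begin{proposition}\label{prop:identity}
  Let $G\subset\Rm^d$ be open. Let $u\in W^{2,p}_{\rm loc}(G)$, $p>d$, satisfy
  $\Delta u=qu$, $u>0$ and $\delta u<1$. Evaluate the weights at $u(x)$. For a
  smooth function $V:G\to\calH$, let
  \begin{align*}
    F&=\frac{\alpha_--1}{n}\,J[V]+b\,|V|^2\nabla u,\\
    \calS(V)&=a_+Q_+\big(\nabla(gV)\big)+a_-Q_-\big(\nabla((g-1)V)\big)
    +(1+ub)\,q|V|^2 .
  \end{align*}
  Then the three terms of $\calS(V)$ are nonnegative, and
  \begin{equation}\label{eq:identity}
    |\nabla V|^2+q|V|^2+\nabla\cdot F=\calS(V)\qquad\text{a.e. in }G .
  \end{equation}
\end{proposition}

\begin{proof}
  The signs were established above. Let $C=(\alpha_--1)/n$. The first relation
  in \eqref{eq:ode} gives $C=(\alpha_--\alpha_+)/N$ and
  \begin{equation}\label{eq:sum}
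    \alpha_+Q_+(Z)+\alpha_-Q_-(Z)=|Z|^2+C\la Z,\sfL Z\ra .
  \end{equation}
  Write $g_+=g$, $g_-=g-1$ and $X=\nabla u\otimes V$. Then
  $\nabla(g_\pm V)=g_\pm\nabla V+g'X$. We expand
  $\sum_\pm a_\pm Q_\pm(g_\pm\nabla V+g'X)$, and denote the bilinear forms by
  $Q_\pm(\cdot,\cdot)$.

  By \eqref{eq:sum}, the terms quadratic in $\nabla V$ add up to
  $|\nabla V|^2+C\la\nabla V,\sfL\nabla V\ra$.

  The second relation in \eqref{eq:ode} gives
  $2a_\pm g_\pm g'=\alpha_\pm'+2b$. Differentiating \eqref{eq:sum} in $u$, we
  find that the mixed terms add up to
  \[
    \sum_\pm(\alpha_\pm'+2b)\,Q_\pm(X,\nabla V)
    =C'\la X,\sfL\nabla V\ra+2b\la X,\nabla V\ra .
  \]
  By \eqref{eq:rankone} and the third relation in \eqref{eq:ode}, the terms
  quadratic in $X$ add up to $b'|X|^2$.

  On the other hand, \eqref{eq:J} yields
  \[
    \nabla\cdot F=C\la\nabla V,\sfL\nabla V\ra+C'\la X,\sfL\nabla V\ra
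    +2b\la X,\nabla V\ra+b'|X|^2+b|V|^2\Delta u .
  \]
  Since $\Delta u=qu$, this proves \eqref{eq:identity}.
\end{proof}

We shall need the flux of $F$ through a centered sphere on which $V=H+c$. By
\eqref{eq:Jsphere} and \eqref{eq:weights}, we have on such a sphere
\begin{equation}\label{eq:flux}
  \frac xr\cdot F=\Big(\frac{N\tau(Nu-1+\tau)}{(1-\tau)^2}-\ell\Big)
  \frac{\la V,H\ra}{r}+Nu\,|V|^2\,\partial_r g .
\end{equation}
The cases of equality rely on the following lemma.

\begin{lemma}\label{lem:equality}
  Let $G$ be connected and let $u$ be as in proposition \ref{prop:identity}.
  Let $V\in H^1_{\rm loc}(G;\calH)$ be a nonzero solution of $\Delta V=qV$ such
  that $\calS(V)=0$ a.e. Then $q=0$ a.e.\ in $G$. Moreover, $Y=gV$ is harmonic,
  $\sfL\nabla Y=n\nabla Y$, and $|Y|\,\tau^{\ell/N}$ is constant in $G$.
\end{lemma}

\begin{proof}
  Each term of $\calS(V)$ vanishes. The third gives $qV=0$, so $V$ is harmonic.
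  Its zero set then has measure zero, whence $q=0$ a.e. In particular, $u$ and
  $V$ are smooth. Since $(g-1)V=\tau Y$, the first two terms give
  \[
    (n-\sfL)\nabla Y=0,\qquad(\ell+\sfL)\nabla(\tau Y)=0 .
  \]
  The divergence of the first equation is $n\Delta Y=0$. Inserting the first
  equation into the second, we obtain
  \[
    N\tau\,\partial_iY+\ell\,(\partial_i\tau)Y+\sum_j(\partial_j\tau)L_{ij}Y=0 .
  \]
  We take the inner product with $Y$. As $\la Y,L_{ij}Y\ra=0$, this gives
  $N\tau\nabla|Y|^2+2\ell|Y|^2\nabla\tau=0$. Hence $|Y|^2\tau^{2\ell/N}$ is
  constant.
\end{proof}

\subsection{The bounds and their cases of equality}

\begin{proof}[Proof of theorem \ref{th:ball}]
  Let $G=\Omega\setminus K$, which is connected. Minimizing sequences in
  \eqref{eq:DN} converge in $H^1(\Omega)$. Let $v_0$ be the limit for $f=1$. It
  solves $\Delta v_0=qv_0$ in $G$, and it vanishes quasi-everywhere on $K$
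  \cite[chapter 4]{HKM}. By elliptic regularity and the strong maximum
  principle \cite{GT}, $v_0$ is locally of class $W^{2,p}$ in
  $\overline\Omega\setminus K$ for all finite $p$, and $0<v_0\leq1$ there.
  Green's formula gives $\int_{\partial\Omega}\partial_rv_0\,d\sigma=\omega\lambda_0$.

  Define $u_1$ by $\tau(u_1)=\rho^N$. Thus $u_1=(1-\rho^\delta)/\delta$ if
  $d\geq3$ and $u_1=\log(1/\rho)$ if $d=2$. In both cases
  $u_1\lambda_0=1-\delta u_1$. The function $u=u_1v_0$ satisfies the hypotheses
  of proposition \ref{prop:identity}. On $\partial\Omega$, we have $u=u_1$ and
  $\tau=\rho^N$, and
  \begin{equation}\label{eq:fluxg}
    \frac1\omega\int_{\partial\Omega}\partial_rg\,d\sigma
    =g'(u_1)(1-\delta u_1)=-\frac{N\rho^N}{(1-\rho^N)^2}.
  \end{equation}

  By \eqref{eq:DN}, $\omega\lambda_\ell$ is the infimum of
  $\int_\Omega(|\nabla V|^2+q|V|^2)dx$ over the smooth $\calH$-valued functions
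  $V$ that equal $H$ on $\partial\Omega$ and vanish near $K$. For such a $V$,
  the field $F$ vanishes near $K$. Since $u$ is bounded away from zero on the
  support of $V$, $F$ belongs to $W^{1,p}(\Omega)$. On $\partial\Omega$, we have
  $|V|^2=\la V,H\ra=1$. So \eqref{eq:flux} and \eqref{eq:fluxg} give
  \[
    \frac1\omega\int_{\partial\Omega}x\cdot F\,d\sigma
    =\frac{N\rho^N(Nu_1-1+\rho^N)-N^2u_1\rho^N}{(1-\rho^N)^2}-\ell
    =-\lambda_\ell^*(\rho).
  \]
  Integrating \eqref{eq:identity}, we obtain
  \begin{equation}\label{eq:sumrule1}
    \int_\Omega\big(|\nabla V|^2+q|V|^2\big)dx
    =\omega\lambda_\ell^*(\rho)+\int_G\calS(V)\,dx .
  \end{equation}
  This proves \eqref{eq:main1}.

  Suppose now that equality holds, and let $V$ be the limit of a minimizing
  sequence. The coefficients of $\calS$ are bounded on compact subsets of $G$,
  so \eqref{eq:sumrule1} implies $\calS(V)=0$ a.e. Thus lemma
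  \ref{lem:equality} applies. The harmonic function $Y_0=Y-g(u_1)H$ vanishes on
  $\partial\Omega$ and satisfies $\sfL\nabla Y_0=n\nabla Y_0$. On
  $\partial\Omega$, its gradient is $x\otimes\partial_rY_0$, and
  $Q_+(\nabla Y_0)=0$. By \eqref{eq:rankone}, this gradient vanishes. Uniqueness
  for the Cauchy problem gives $Y_0=0$ in $G$.

  The last assertion of the lemma now reads $\tau=(\rho/r)^N$ in $G$. As
  $\tau<1$, the set $K$ contains $\{|x|\leq\rho\}$. Hence $v_0$ is admissible
  for the problem with this hole, and it has the minimal energy
  $\omega\lambda_0^*(\rho)$. So it is the solution of that problem, which is
  positive for $r>\rho$. It follows that $K\cap\{r>\rho\}$ has capacity zero.
  The converse holds because sets of capacity zero do not affect \eqref{eq:DN}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:space}]
  Let $G=\Rm^d\setminus K$. Minimizing sequences in \eqref{eq:E} converge in the
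  homogeneous space $\dot H^1(\Rm^d)$. Let $U$ be the limit for $h=1$. It solves
  $-\Delta U=q(1-U)$ in $G$. Its flux at infinity is $\calE(1)$, so that
  \[
    U=(R/r)^\delta+O(r^{-\delta-1})\qquad\text{as }r\to\infty,
  \]
  and this expansion may be differentiated. The strong maximum principle gives
  $0<U<1$ in $G$. We apply proposition \ref{prop:identity} with
  $u=(1-U)/\delta$, for which $\tau=U^{N/\delta}$. Uniformly as $r\to\infty$,
  \begin{equation}\label{eq:asymp}
    u\to\frac1\delta,\qquad r^N\tau\to R^N,\qquad
    r^{N+1}\partial_rg\to-NR^N .
  \end{equation}

  By \eqref{eq:T}, $\omega T_\ell$ is the infimum of
  $\int(|\nabla W|^2+q|V|^2)dx$ over all $c\in\calH$ and
  $W\in C_c^\infty(\Rm^d;\calH)$ such that $V=H+c-W$ vanishes near $K$. Fix such
  a pair. Since $H$ is harmonic, we have for large $t$
  \[
    \int_{r<t}|\nabla V|^2dx=\int_{\Rm^d}|\nabla W|^2dx+\ell\omega t^N .
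  \]
  On the sphere $r=t$, we have $V=H+c$, and $H$ has mean zero. The means of
  $\la V,H\ra$ and $|V|^2$ are therefore $t^{2\ell}$ and $t^{2\ell}+|c|^2$. Using
  \eqref{eq:flux} and \eqref{eq:asymp}, we find as $t\to\infty$
  \begin{align*}
    \int_{r=t}\frac xr\cdot F\,d\sigma
    &=-\ell\omega t^N+\omega R^N\Big(N\Big(\frac N\delta-1\Big)
      -\frac{N^2}\delta\Big)+o(1)\\
    &=-\ell\omega t^N-N\omega R^N+o(1).
  \end{align*}
  We integrate \eqref{eq:identity} over $G\cap\{r<t\}$ and let $t\to\infty$.
  This gives
  \begin{equation}\label{eq:sumrule2}
    \int_{\Rm^d}\big(|\nabla W|^2+q|V|^2\big)dx
    =N\omega R^N+\int_G\calS(V)\,dx ,
  \end{equation}
  which proves \eqref{eq:main2}.

  Suppose that equality holds. Fix the optimal $c$, and let $W$ be the limit of
  a minimizing sequence. Near infinity, $W$ is harmonic and tends to zero. As
  before, lemma \ref{lem:equality} applies to $V=H+c-W$. The function
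  \[
    Y_0=Y-H-c=(g-1)(H+c)-gW
  \]
  is harmonic, tends to zero at infinity, and satisfies
  $\sfL\nabla Y_0=n\nabla Y_0$. By lemma \ref{lem:decay} and analyticity,
  $Y=H+c$ in $G$. The constant $|Y|\tau^{\ell/N}$ equals its limit $R^\ell$ at
  infinity, so
  \begin{equation}\label{eq:U}
    U=R^\delta\,|H+c|^{-\delta/\ell}\qquad\text{in }G .
  \end{equation}

  If $\ell=1$, then $H$ is a linear isometry from $\Rm^d$ onto $\calH$. Thus
  $|H+c|=|x-x_*|$ for some point $x_*$.

  If $\ell\geq2$, we claim that $c=0$. Let $p(x)=\la c,H(x)\ra$ and
  $P=|H+c|^2=r^{2\ell}+2p+|c|^2$. The function \eqref{eq:U} is harmonic, which
  means that $2\ell P\Delta P=N|\nabla P|^2$. We have
  \[
    \Delta P=2\ell Nr^{2\ell-2},\qquad
    |\nabla P|^2=4\ell^2r^{2\ell-2}(r^{2\ell}+2p)+4|\nabla p|^2 .
  \]
  Hence $|\nabla p|^2=\ell^2|c|^2r^{2\ell-2}$, an identity between polynomials.
  On the unit sphere, the mean of $p^2$ is $|c|^2/m$ and that of $|\nabla p|^2$
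  is $\ell N|c|^2/m$. So $c=0$ or $m\ell=N$. The latter is impossible, since
  $m\geq d$ and $d\ell-N=(d-2)(\ell-1)>0$. This proves the claim, and we set
  $x_*=0$.

  In both cases $U=(R/|x-x_*|)^\delta$ in $G$. As $U<1$ there, $K$ contains the
  closed ball of center $x_*$ and radius $R$. This ball already has the capacity
  $\calE(1)$. As in the preceding proof, the rest of $K$ has capacity zero.

  Conversely, for the ball $\{r\leq R\}$ and $h\in\calH$, the minimizer in
  \eqref{eq:E} is $h\min(1,(R/r)^N)$. Its energy is $N\omega R^N$ if $h$ has unit
  norm, and it is orthogonal to $U$ in $\dot H^1$. So $T_\ell=NR^N$. Finally,
  $T_1$ is invariant under translations of the inclusion.
\end{proof}

\subsection{Appendix}

We prove here the three lemmas used above. The spectrum of $\sfL$ is classical
\cite{SW,CGH}; we include the short computation for the reader's convenience.

\begin{lemma}\label{lem:algebra}
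  We have $-\ell\leq\sfL\leq n$, and $\sfL\nabla H=n\nabla H$ at every point.
\end{lemma}

\begin{proof}
  If $d=2$, then $L_{12}^2=-\ell^2$. Thus $\sfL^2=\ell^2$, and the bounds follow
  since $n=\ell$.

  Let $d\geq3$, so that $n\geq2$. We view $Z\in\calH^d$ as a polynomial vector
  field in $y$. Then
  \[
    \sfL Z=Z+y\,\nabla\cdot Z-\nabla(y\cdot Z).
  \]
  For $p\in\calH_{\ell-1}$, the field $Z_p=(N-2)\,yp-|y|^2\nabla p$ belongs to
  $\calH^d$, and
  \[
    \nabla\cdot Z_p=N(n-1)p,\qquad y\cdot Z_p=(n-1)|y|^2p .
  \]
  Hence $\sfL Z_p=nZ_p$. For $p\in\calH_{\ell+1}$, we have
  $\sfL\nabla p=-\ell\nabla p$.

  Now let $Z$ be arbitrary. After subtracting a field $Z_p$, we may assume that
  $\nabla\cdot Z=0$. Then $y\cdot Z\in\calH_{\ell+1}$. After subtracting
  $\nabla(y\cdot Z)/(\ell+1)$, we may also assume that $y\cdot Z=0$, in which case
  $\sfL Z=Z$. The spectrum of $\sfL$ is thus contained in $\{-\ell,1,n\}$.

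  For the last assertion, let $d\geq2$. We have $\la H(x),h\ra=h(x)/\sqrt m$ for
  $h\in\calH$. Since $L_{ij}$ is skew-symmetric, this implies
  $L_{ij}H=(x_j\partial_i-x_i\partial_j)H$. Therefore
  \[
    \sum_jL_{ij}\partial_jH=\sum_j\partial_j(x_j\partial_iH-x_i\partial_jH)
    =(d+\ell-1)\partial_iH-\partial_iH=n\,\partial_iH .\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:weights}
  The functions \eqref{eq:weights} satisfy $a_\pm>0$, $1+ub>0$ and
  \eqref{eq:ode}.
\end{lemma}

\begin{proof}
  Let $z=1-\delta u$. Then $\tau'=-N\tau/z$, $g-1=\tau g$ and
  $g'=-N\tau g^2/z$. The first relation in \eqref{eq:ode} is the identity
  \[
    (1-\tau-Nu\tau)+\tau(Nu-1+\tau)=(1-\tau)^2 .
  \]
  Using $N+\delta=2n$ and $N-\delta=2\ell$, we compute
  \[
    a_+'=\frac{2N^2u\tau}{z},\qquad a_-'=\frac{2N^2u}{z\tau},\qquad
    b=-\frac{N^2u\tau g^2}{z}.
  \]
  This gives the second relation. It also gives $a_\pm>0$, because $a_\pm$
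  vanish at $u=0$.

  Next, $g''/g'=\big(\delta-N(1+\tau)g\big)/z$. With
  $A=Nu(1+\tau)-(1-\tau)$, we obtain
  \[
    \frac{b'}{g'}=N\Big(1+u\frac{g''}{g'}\Big)=-\frac{NAg}{z},\qquad
    na_++\ell a_-=\frac{NA}{\tau g}.
  \]
  Hence $g'(na_++\ell a_-)=-N^2Ag/z=Nb'/g'$, which is the third relation.

  Finally, write $\tau=e^{-2Ns}$ with $s>0$. Then
  $u^2/z=4\delta^{-2}\sinh^2(\delta s)$ and $\tau g^2=1/(4\sinh^2(Ns))$, where
  $\delta^{-1}\sinh(\delta s)$ stands for $s$ when $\delta=0$. Since
  $\delta<N$,
  \[
    -ub=\Big(\frac{\delta^{-1}\sinh(\delta s)}{N^{-1}\sinh(Ns)}\Big)^2<1 .\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:decay}
  Let $d\geq3$. Let $Y_0$ be an $\calH$-valued harmonic function outside a ball.
  If $Y_0$ tends to zero at infinity and $\sfL\nabla Y_0=n\nabla Y_0$, then
  $Y_0=0$.
\end{lemma}

\begin{proof}
  Each term in the expansion of $Y_0$ in spherical harmonics satisfies the same
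  equation. We may thus assume that $Y_0=r^{-2j-\delta}P$, where $P$ is an
  $\calH$-valued homogeneous harmonic polynomial of degree $j\geq0$. On the unit
  sphere, $Y_0=P$, and so
  \[
    x\cdot J[P]=x\cdot J[Y_0]=n\la Y_0,\partial_rY_0\ra=-n(j+\delta)|P|^2 .
  \]
  On the other hand, \eqref{eq:J} and \eqref{eq:spec} give
  \[
    \int_{r=1}x\cdot J[P]\,d\sigma=\int_{r<1}\la\nabla P,\sfL\nabla P\ra dx
    \geq-\ell\int_{r<1}|\nabla P|^2dx=-\ell j\int_{r=1}|P|^2d\sigma .
  \]
  Since $n(j+\delta)>\ell j$, we conclude that $P=0$.
\end{proof}

\end{document}
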